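# Rényi entropy estimation: the exact leading constant and the optimal dependence on confidence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang determined the sample complexity of estimating Rényi entropy of a fixed noninteger order, at constant confidence and up to order-dependent factors. We strengthen this in three ways.

1. We find the exact asymptotic constant when the accuracy tends to zero and the large-alphabet term dominates. It is given by a Bernstein constant of approximation theory.
2. We find the optimal dependence on the failure probability $\delta$. The saving of $\log d$ becomes $\log(e+d/\log(1/\delta))$.
3. We give one formula for the minimax error, with constants uniform over all bounded orders.

The results include Shannon entropy.

## 1. Introduction

For a distribution $p$ on $d\ge2$ symbols, let $H_\alpha(p)=\frac1{1-\alpha}\log\sum_ip_i^\alpha$, and let $H_1$ be the Shannon entropy. Logarithms are natural. Let $N_\alpha(d,\varepsilon,\delta)$ be the least number of i.i.d. samples from which $H_\alpha(p)$ can be estimated within $\varepsilon$, with probability at least $1-\delta$, for every $p$. Estimators may be randomized, and $0<\delta\le1/3$ throughout.

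### 1.1 Previous results

- **Noninteger orders.** Improving on Acharya, Orlitsky, Suresh and Tyagi [1], Wang [2] proved that for fixed noninteger $\alpha$, large $d$ and small $\varepsilon$,
$$N_\alpha(d,\varepsilon,\tfrac13)=\Theta_\alpha\Big(\frac{d^{\max(1,1/\alpha)}}{\varepsilon^{1/\alpha}\log d}+\frac{d^{|1-1/\alpha|}}{\varepsilon^2}\Big).$$
- **Shannon entropy.** The complexity is $\Theta\big(\frac d{\varepsilon\log d}+\frac{\log^2d}{\varepsilon^2}\big)$ at $\delta=1/3$ [3, 4, 5]. Estimators with small bounded differences improve on the median trick for small $\delta$ [6, 7], but those bounds are not tight for all $\delta$.
- **Integer orders and min-entropy.** Following [1, 8], Skórski [9] settled integer orders $\alpha\ge2$ jointly in all parameters, up to absolute constants. Wang [10] settled min-entropy.
- **Varying order.** Adibi and Krysta [11] determined $N_\alpha(d,\varepsilon,1/3)$ for fixed $\varepsilon$, up to constants that are uniform over all $\alpha>1$.

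For noninteger orders and for Shannon entropy, I know of no earlier result that gives the leading constant in the large-alphabet regime, or the tight dependence on $\delta$.

### 1.2 New results

Put
$$\Lambda=\log\frac1\delta,\quad L=\log\Big(e+\frac d\Lambda\Big),\quad D=d^{\max(1,1/\alpha)},\quad \ell=\min\Big(\log d,\frac1{|1-\alpha|}\Big),\quad\gamma=\min(\alpha,\tfrac12).$$

The *Bernstein constant* $\beta_q$ is the distance, in the uniform norm on $\mathbb R$, from $|v|^q$ to the entire functions of exponential type at most 1. By Bernstein's theorem (see [12]), it is also the limit of $k^q$ times the error of best degree-$k$ polynomial approximation to $|v|^q$ on $[-1,1]$. Define
$$C_\alpha=\frac{\kappa_\alpha\,\beta_{2\alpha}}{4^\alpha|1-\alpha|},\qquad \kappa_\alpha=\begin{cases}1,&\alpha\le1,\\ (\alpha-1)^{\alpha-1}/\alpha^\alpha,&\alpha>1.\end{cases}$$
At $\alpha=1$, $C_1$ is the limit, which we show exists and is positive.

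**Theorem 1.** Fix $\alpha\in(0,\infty)\setminus\{2,3,\dots\}$, and set
$$N'=\frac{D}{\varepsilon^{1/\alpha}L},\qquad N''=\frac{\ell^2d^{|1-1/\alpha|}\Lambda}{\varepsilon^{\max(2,1/\alpha)}}.$$

(a) For all $d\ge2$, $\delta\le1/3$ and $\varepsilon\le\varepsilon_0(\alpha)$, we have $N_\alpha(d,\varepsilon,\delta)=\Theta_\alpha(N'+N'')$.

(b) Along every sequence of $(d,\varepsilon,\delta)$ with $\varepsilon\to0$ and $N''=o(N')$,
$$N_\alpha(d,\varepsilon,\delta)=(1+o(1))\,C_\alpha^{1/\alpha}N'.$$

Part (a) at $\delta=1/3$ contains the main theorem of [2]. Here are three further consequences.

- Since $\beta_1=0.28016\ldots$ [13], for fixed $\delta$, as $d\to\infty$ and $\varepsilon\to0$ in any manner,
$$N_{1/2}(d,\varepsilon,\delta)\sim 0.07849\ldots\cdot\frac{d^2}{\varepsilon^2\log d}.$$
- In this example, demanding $\delta=\exp(-d^c)$ with $0<c<1$ multiplies the sample size by exactly $1/(1-c)$ asymptotically. The median trick pays a factor of order $d^c$.
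- For Shannon entropy with small fixed $\varepsilon$ and $\delta=\exp(-d/\log^4d)$, the complexity is $\Theta(d/\log\log d)$. So multiplying only the variance term by $\log(1/\delta)$ gives the wrong answer.

Theorem 1 follows from two statements in which the order may also vary. Let $\varepsilon^*$ be the infimum of the errors achievable from $n\ge1$ samples with confidence $1-\delta$. Put
$$x=\Big(\frac D{nL}\Big)^\alpha,\qquad W=\Big(\frac{\ell^2d^{|1-1/\alpha|}\Lambda}{n}\Big)^\gamma,\qquad\theta=\min\big(1,\,2\operatorname{dist}(\alpha,\{2,3,\dots\})\big).$$

**Theorem 2 (uniform rate).** For every $A\ge2$, all $\alpha\in(0,A]$, and all $d,n,\delta$,
$$\min(1,\varepsilon^*)=\Theta_A\Big(\min\big(1,\ \theta\log(1+x)+W\big)\Big).$$

**Theorem 3 (exact constant).** Consider any sequence of $(\alpha,d,n,\delta)$ such that $\alpha$ stays in a compact subset of $(0,\infty)$, $x\to0$, and $W=o(\theta x)$. Then $\varepsilon^*=(1+o(1))\,C_\alpha x$.

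**Scope.** We do not treat $\alpha\to\infty$, or the exact constant when $N''$ is not negligible. When $\alpha$ approaches an integer $\ge2$, Theorem 2 determines the error up to constants, whereas [11] determines the sample size at fixed accuracy. Neither statement implies the other.

### 1.3 Method and credit

We replace polynomials in a Poisson mean $\lambda$ by the functions $\cos(2\omega\sqrt\lambda)$. Frequency $\omega$ has an unbiased estimator of size about $e^{\omega^2/2}$. Conversely, it contributes only about $e^{-\omega^2/2}$ to any Poisson probability. These exponents match, so the frequencies we can use are those with $\omega^2<L$. This produces both the constant and the dependence on $\delta$.

Several ingredients come from earlier work:

- Approximation paired with dual priors goes back to Lepski, Nemirovski and Spokoiny [14], and was developed for distributions in [4, 5].
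- Cai and Low [15] found $\beta_1$ in a sharp risk for bounded Gaussian means.
- The Gamma-ratio statistic is Grassberger's [16]. It is used in [11], as is the removal of a linear term near $\alpha=1$.
- Our hard instances have random light symbols and a block of equal heavy symbols, as in [2, 5].

## 2. Preliminaries

Fix $A\ge2$ and let $\alpha\le A$. Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $A$ and on auxiliary objects declared fixed. In the proof of Theorem 2, those objects are chosen so that all constants depend only on $A$.

Put $\nu=d/\Lambda$ and
$$w^2=\frac{d^{|1-1/\alpha|}\Lambda}n=\frac{d^{(1-1/\alpha)_+}Lx^{1/\alpha}}{\nu}.\tag{1}$$
Then $W=(\ell w)^{2\gamma}$. Also $\ell\gtrsim1$ and $\Lambda,L\ge1$. Three facts follow.

- **(F1)** If $W\le1$, then $\Lambda/n\le w^2\lesssim W^2$.
- **(F2)** If $W\le1$, $\alpha>3/2$ and $x>1$, then $e^L\ge\nu\gtrsim d^{1/3}$.
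- **(F3)** $W\gtrsim x^{\gamma/\alpha}\nu^{-\gamma}\gtrsim\nu^{-\gamma}\log(1+x)$. Hence $\nu$ is as large as we wish once $W/\log(1+x)$ is small enough.

Define
$$c_\alpha=\frac{2\Gamma(\alpha+\frac12)}{\sqrt\pi\,\Gamma(-\alpha)}=-\frac2\pi4^{-\alpha}\Gamma(2\alpha+1)\sin\pi\alpha,\qquad\text{so that}\qquad |c_\alpha|\asymp\alpha|1-\alpha|\theta.\tag{2}$$
For noninteger $\alpha$ and $y\ge0$, the classical Mellin transform of the cosine gives
$$y^\alpha=c_\alpha\int_0^\infty\Big(\cos(2\omega\sqrt y)-\sum_{0\le j<\alpha}\frac{(-4\omega^2y)^j}{(2j)!}\Big)\frac{d\omega}{\omega^{2\alpha+1}}.\tag{3}$$

For $\alpha>0$ and $a\in L^1[0,1]$, put
$$\phi_\alpha(y)=\int_1^\infty\frac{\cos(2\omega\sqrt y)}{\omega^{2\alpha+1}}d\omega,\qquad\tilde a(y)=\int_0^1a(\omega)\cos(2\omega\sqrt y)\,d\omega,\qquad b_\alpha=\inf_a\|\phi_\alpha-\tilde a\|_\infty.$$
Both functions lie in $C_0[0,\infty)$ by the Riemann–Lebesgue lemma, and $\|\phi_\alpha\|_\infty=1/(2\alpha)$. The map $\alpha\mapsto\phi_\alpha$ is continuous in the uniform norm, so $b_\alpha$ is continuous. Lemma 6 will show that $b_\alpha>0$.

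**Lemma 1.** For noninteger $\alpha$, $4^{-\alpha}\beta_{2\alpha}=|c_\alpha|b_\alpha$.

*Proof.* Let $f_0(v)=\phi_\alpha(v^2/4)$. By (3), $4^{-\alpha}|v|^{2\alpha}-c_\alpha f_0(v)$ extends to an entire function of type at most 1. So $4^{-\alpha}\beta_{2\alpha}/|c_\alpha|$ is the distance from $f_0$ to the entire functions of type at most 1 that are bounded on $\mathbb R$. Every $\tilde a(v^2/4)$ is such a function, so this distance is at most $b_\alpha$.

Conversely, let $f$ be such a function; we may take it real and even. Let $\psi_t(v)=(\sin(tv)/(tv))^2$. Then $f\psi_t$ is integrable, has type at most $1+2t$, and satisfies
$$\|f_0-f\psi_t\|_\infty\le\|f_0-f\|_\infty+\|(1-\psi_t)f_0\|_\infty.$$
By Paley–Wiener, $(f\psi_t)(v/(1+2t))$ has the form $\tilde a(v^2/4)$. Let $t\to0$ and use $f_0\in C_0(\mathbb R)$. ∎

Thus
$$C_\alpha=\kappa_\alpha b_\alpha\frac{|c_\alpha|}{|1-\alpha|},\qquad C_1=b_1.\tag{4}$$
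In particular, $C_\alpha$ is continuous, and $C_\alpha\asymp\theta$ on compact sets of orders.

**Reductions.** For fixed $d$, $H_\alpha(p)$ is jointly continuous in $(\alpha,p)$. Hence $\varepsilon^*$ is continuous in $\alpha$, as are $x$, $W$ and $\theta$. It therefore suffices to prove Theorems 2 and 3 for noninteger $\alpha$. For Theorem 3, this means perturbing each term with $\alpha=1$ by a sufficiently small amount.

For Theorem 3 we may also pass to a subsequence on which $\alpha$ stays on one side of 1 and converges to some $\alpha_\infty$. By (F3), $\nu$, $L$ and $d$ then tend to infinity.

## 3. Poisson counts and cosines

Let $\mathsf h_k$ be the Hermite polynomials, defined by $\sum_k\mathsf h_k(\omega)t^k/k!=e^{2\omega t-t^2}$. We use $\mathsf h_{2j}(0)=(-1)^j(2j)!/j!$ and the Cramér–Indritz inequality [17]:
$$|\mathsf h_k(\omega)|\le(2^kk!)^{1/2}e^{\omega^2/2}.$$
Put $R_j(\omega)=\mathsf h_{2j}(\omega)/\mathsf h_{2j}(0)$.

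**Lemma 2.** Let $X\sim\operatorname{Poi}(\lambda)$ and $\omega\ge0$.

(a) $\mathbb ER_X(\omega)=\cos(2\omega\sqrt\lambda)$, and $|R_j(\omega)|\le2(1+\omega)e^{\omega^2/2}$ for all $j$.

(b) $\mathbb P(X=j)=\int_0^\infty\Pi_j(\omega)\cos(2\omega\sqrt\lambda)\,d\omega$, where $\Pi_j$ does not depend on $\lambda$ and $|\Pi_j(\omega)|\le2e^{-\omega^2/2}$.

*Proof.* (a) The even part of the generating function at $t=i\sqrt\lambda$ gives $\sum_jR_j(\omega)\lambda^j/j!=e^\lambda\cos(2\omega\sqrt\lambda)$.

The function $f=e^{-\omega^2/2}R_j$ solves $f''+(4j+1-\omega^2)f=0$, with $f(0)=1$ and $f'(0)=0$. The quantity $f'^2+(4j+1-\omega^2)f^2$ has derivative $-2\omega f^2\le0$. Hence $f^2\le2$ when $2\omega^2\le4j+1$. Otherwise the Cramér–Indritz inequality gives $f^2\le4^j/\binom{2j}j\le2j+1\le1+\omega^2$.

(b) Rodrigues' formula and integration by parts give
$$\int_{\mathbb R}\mathsf h_{2j}(\omega)e^{-\omega^2}\cos(2\omega\sqrt\lambda)\,d\omega=\sqrt\pi(-4\lambda)^je^{-\lambda}.$$
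Take $\Pi_j=2\mathsf h_{2j}e^{-\omega^2}/(\sqrt\pi(-4)^jj!)$. The Cramér–Indritz inequality and $\binom{2j}j\le4^j$ give the bound. ∎

Write $j^{\underline\alpha}=\Gamma(j+1)/\Gamma(j+1-\alpha)$, which extends the falling factorial. For integers $j\ge0$,
$$|j^{\underline\alpha}-j^\alpha|\lesssim|1-\alpha|(1+j)^{\alpha-1}.\tag{5}$$
Indeed, for $j\ge2A$, the estimate $(\log\Gamma)'(t)=\log t+O(1/t)$ gives
$$j^{\underline\alpha}=j\,\Gamma(j)/\Gamma(j+1-\alpha)=j^\alpha e^{O(|1-\alpha|/j)}.$$
For each smaller $j$, the difference in (5) is Lipschitz in $\alpha\in(0,A]$ and vanishes at $\alpha=1$.

**Lemma 3.** For $K\ge1/2$ and $a\in L^1[0,1]$, there is a function $B$ with $\sup_j|B(j)|\lesssim(1+\|a\|_1)Ke^{K/2}$ such that, for every $\lambda\ge0$ and $X\sim\operatorname{Poi}(\lambda)$,
$$\mathbb E\big[X^{\underline\alpha}+c_\alpha B(X)\big]=\lambda^\alpha-c_\alpha K^{-\alpha}(\phi_\alpha-\tilde a)(K\lambda).$$

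*Proof.* The series for the incomplete Gamma function [18, (8.7.1)] gives
$$\mathbb EX^{\underline\alpha}=e^{-\lambda}\sum_j\frac{\lambda^j}{\Gamma(j+1-\alpha)}=\lambda^\alpha-\frac1{\Gamma(-\alpha)}\int_1^\infty e^{-t\lambda}t^{-\alpha-1}dt.$$
Insert $e^{-t\lambda}=\frac2{\sqrt{\pi t}}\int_0^\infty e^{-\omega^2/t}\cos(2\omega\sqrt\lambda)\,d\omega$ and integrate over $t$. This yields
$$\mathbb EX^{\underline\alpha}=\lambda^\alpha-c_\alpha\int_0^\infty\frac{G(\omega)\cos(2\omega\sqrt\lambda)}{\omega^{2\alpha+1}}d\omega,\qquad G(\omega)=\frac{\int_0^{\omega^2}e^{-t}t^{\alpha-1/2}dt}{\Gamma(\alpha+\frac12)}.$$
Define
$$B(j)=\int_0^\infty\frac{G(\omega)-\mathbf 1\{\omega>\sqrt K\}}{\omega^{2\alpha+1}}R_j(\omega)\,d\omega+K^{-\alpha}\int_0^1a(\omega)R_j(\sqrt K\omega)\,d\omega.$$
We have $G(\omega)\lesssim\omega^{2\alpha+1}$ and $1-G(\omega)\lesssim e^{-3\omega^2/4}$. Lemma 2(a) now gives the bound on $B$ and, with Fubini's theorem, the expectation. ∎

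## 4. Upper bounds

Let $n/2\le m\le n$, let $\lambda_i=mp_i$, and let $X_i\sim\operatorname{Poi}(\lambda_i)$ be independent. Our target is
$$S=\sum_i\lambda_i^\alpha\ \ge\ d\,(m/D)^\alpha.\tag{6}$$

### 4.1 Concentration

**Lemma 4.** Suppose $W\le1$, $\Lambda\le4d$, and $|g(j)-j^\alpha|\lesssim|1-\alpha|(1+j)^{(\alpha-1/2)_+}$ for all $j$. There is a number $t_0=t_0(\alpha,d,m)$ such that
$$Z=\sum_ig(X_i)-t_0\Big(\sum_iX_i-m\Big)$$
satisfies, with probability at least $1-\delta/2$,
$$|Z-\mathbb EZ|\lesssim|1-\alpha|\big(WS+\sqrt{\Lambda d}\big).$$

*Proof.* By (F1), $w\lesssim1$. For $\alpha>1/2$ we have $\sum_i\lambda_i^{2\alpha-1}\le(D/d)S^{2-1/\alpha}$. This follows from Hölder's inequality if $\alpha<1$, and from $\max_i\lambda_i\le S^{1/\alpha}$ if $\alpha>1$. Together with (6), it gives
$$\frac Dd\Lambda\lesssim w^2S^{1/\alpha},\qquad\text{and}\qquad\Big(\Lambda\sum_i\lambda_i^{2\alpha-1}\Big)^{1/2}\lesssim wS\quad\text{if }\alpha>\tfrac12.\tag{7}$$

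Put $z_i=1+\lambda_i$ and write $g(X_i)=z_i^\alpha+\alpha z_i^{\alpha-1}(X_i-z_i)+\xi_i$. Then
$$Z-\mathbb EZ=\sum_i(\xi_i-\mathbb E\xi_i)+\sum_iu_i(X_i-\lambda_i),\qquad u_i=\alpha z_i^{\alpha-1}-t_0.$$
Each of the four probabilistic bounds below is applied with failure probability $\delta/8$.

**The remainders.** For $z\ge1$, set
$$J=\int_z^j\frac{j-t}t\,dt=j\log\frac jz-j+z.$$
Then $j\le J+2z$. The Taylor remainder of $j^\alpha$ at $z$ is $\alpha(\alpha-1)\int_z^j(j-t)t^{\alpha-2}dt$. Its absolute value, divided by $|1-\alpha|$, is bounded as follows.

- If $\alpha>1$, it is at most $\alpha\max(j,z)^{\alpha-1}J\lesssim z^{\alpha-1/2}J^{1/2}+J^\alpha$.
- If $\alpha<1$ and $j\ge z$, it is at most $J$.
- If $\alpha<1$ and $j<z$, it is at most $(1-j/z)(z^\alpha-j^\alpha)\le(z-j)^2/z\le2J$.

Let $I_i$ be $1+J$ evaluated at $(j,z)=(X_i,z_i)$, and let $q=\max(\alpha,1)$. Using the hypothesis on $g$, we can split $\xi_i=|1-\alpha|(\xi_i'+\xi_i'')$ into functions of $X_i$ with
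$$|\xi_i'|\lesssim z_i^{(\alpha-1/2)_+}I_i^{1/2},\qquad|\xi_i''|\lesssim I_i^q.$$
Since $I_i\le2+X_i\log(X_i/\lambda_i)-X_i+\lambda_i$, the Poisson Chernoff bound gives $\mathbb P(I_i>2+t)\le2e^{-t}$.

The $\xi_i'$ are therefore sub-Gaussian. By (7), their centered sum is
$$\lesssim\Big(\Lambda\sum_iz_i^{(2\alpha-1)_+}\Big)^{1/2}\lesssim WS+\sqrt{\Lambda d}.$$

For the $\xi_i''$, take $T=C(\Lambda+\log d)$ with $C$ large. All $I_i$ are at most $T$, except with probability $\delta/8$. Truncating to $\{I_i\le T\}$ changes the total mean by $O(1)$. For $k\ge2$, the truncated variables have $k$-th absolute moments at most $O(1)^k\,k!\,T^{(q-1)(k-2)}$. Bernstein's inequality bounds their centered sum by
$$O\big(\sqrt{\Lambda d}+\Lambda T^{q-1}\big)\lesssim\sqrt{\Lambda d}+\Lambda^q.$$
If $q=1$, then $\Lambda\lesssim\sqrt{\Lambda d}$. If $q=\alpha>1$, then $\Lambda^\alpha\lesssim w^{2\alpha}S\lesssim WS$ by (7).

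**The linear term.** Bernstein's inequality for Poisson variables bounds it by a constant times
$$\Big(\Lambda\sum_iu_i^2\lambda_i\Big)^{1/2}+\Lambda\max_i|u_i|.\tag{8}$$

*Case 1: $|1-\alpha|\ge1/(8\log d)$.* Take $t_0=0$. Here $|1-\alpha|\ell\gtrsim1$, so $w^{2\gamma}\lesssim|1-\alpha|W$. We have
$$\sqrt\lambda\,(1+\lambda)^{\alpha-1}\lesssim|1-\alpha|+\mathbf 1\{\alpha>\tfrac12\}\lambda^{\alpha-1/2}.$$
This is immediate unless $\alpha>1$ and $\lambda\le1$, where it follows from $(1+\lambda)^{\alpha-1}-\lambda^{\alpha-1}\lesssim(\alpha-1)\log(1+1/\lambda)$. With (7), it bounds the first term of (8) as required.

For the second term, use (7) again. If $\alpha>1$, then $S\gtrsim1$ and the term is $\lesssim\Lambda S^{1-1/\alpha}\lesssim w^2S$. If $\alpha<1$, it is at most $\Lambda\lesssim d^{1-\alpha}\Lambda^\alpha\lesssim w^{2\alpha}S$. Both bounds are $\lesssim w^{2\gamma}S$.

*Case 2: $|1-\alpha|<1/(8\log d)$.* Now $|1-\alpha|<1/4$, $S\asymp m^\alpha$, and $W\asymp\sqrt{\Lambda/m}\,\log d$. Take $t_0=\alpha v^{\alpha-1}$, where $v=1+m\asymp m$. Then
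$$|u_i|\lesssim|1-\alpha|\,m^{\alpha-1}(v/z_i)^{|1-\alpha|}\log(v/z_i),\qquad1\le v/z_i\le\min(v,1/p_i).$$
Splitting at $p_i=d^{-4}$ shows that $\sum_ip_i^{1-2|1-\alpha|}\log^2(1/p_i)\lesssim\log^2d$. So the first term of (8) is $\lesssim|1-\alpha|WS$.

The same bound holds for the second term provided $\sqrt{\Lambda/m}\,v^{|1-\alpha|}\log v\lesssim\log d$. This is clear when $v\le d^4$. Otherwise $\Lambda\lesssim v^{1/4}$, and the left side is $\lesssim v^{-1/8}\log v\lesssim1$. ∎

### 4.2 The estimator

Fix $\eta\in(0,1/2]$ and $a\in L^1[0,1]$. Set $m=(1-\eta)n$ and $K=(1-\eta)L$. Obtain the counts $X_i$ from the first $\operatorname{Poi}(m)$ samples. More than $n$ samples are needed with probability at most $e^{-\eta^2n/2}$. By (F1), this is at most $\delta/4$ when $W$ is small.

With $Z$ from Lemma 4 and $B$ from Lemma 3, define
$$\widehat S=Z+c_\alpha\sum_iB(X_i),\qquad\widehat H=\frac{\log(\widehat S/m^\alpha)}{1-\alpha}.$$
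Output 0 if $\widehat S\le0$ or if the samples run out. Unless stated otherwise we take $g(j)=j^{\underline\alpha}$, which (5) permits. If $|\widehat S-S|\le t|1-\alpha|S$ with $t$ small, then $|\widehat H-H_\alpha(p)|\le t+O(t^2)$.

Suppose that $W\le1$, $\Lambda\le4d$ and $x\le d^{1/18}$. We claim that, with probability at least $1-3\delta/4$,
$$\frac{|\widehat S-\mathbb E\widehat S|}{|1-\alpha|S}\lesssim W+\theta xe^{-\eta L/3}.\tag{9}$$

By (6), $\sqrt{\Lambda d}/S\lesssim\nu^{-1/2}L^\alpha x$. Also $\nu\asymp e^L$. By Hoeffding's inequality and (2), the terms $B(X_i)$ contribute
$$\lesssim\theta Ke^{K/2}\nu^{-1/2}L^\alpha x\lesssim\theta xe^{-\eta L/3}.$$
Lemma 4 contributes $O(W+\nu^{-1/2}L^\alpha x)$. If $\alpha\le3/2$, then $\theta=1$ and the last term is absorbed in the previous display. If $\alpha>3/2$, then $L^\alpha x\lesssim d^{1/6}$, and (1) gives
$$\nu^{-1/2}L^\alpha x\le w\,d^{-1/6}(L^\alpha x)^{1-1/(2\alpha)}\lesssim W.$$
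This proves (9).

### 4.3 Upper bound in Theorem 3

Fix $\eta$, and choose $a$ with $\|\phi_{\alpha_\infty}-\tilde a\|_\infty\le b_{\alpha_\infty}+\eta$. Since $\phi_{\alpha_\infty}-\tilde a$ vanishes at infinity, there is a fixed $y_1$ such that eventually
$$|(\phi_\alpha-\tilde a)(y)|\le b_\alpha\mathbf 1\{y\le y_1\}+2\eta\qquad\text{for all }y\ge0.$$
Let $sd$ be the number of symbols with $K\lambda_i\le y_1$. By Lemma 3,
$$|\mathbb E\widehat S-S|\le|c_\alpha|K^{-\alpha}d\,(sb_\alpha+2\eta).$$

We claim that $sd/S\le(\kappa_\alpha+o(1))(D/m)^\alpha$, uniformly in $p$. For $\alpha<1$ this follows from (6). For $\alpha>1$, these $sd$ symbols have total probability at most $dy_1/(Km)=O(x^{1/\alpha})=o(1)$. Jensen's inequality on the other symbols gives
$$S\ge(1-o(1))\,m^\alpha((1-s)d)^{1-\alpha}.$$
The claim follows because $\max_ss(1-s)^{\alpha-1}=\kappa_\alpha$.

By (4) and (6), eventually
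$$\frac{|\mathbb E\widehat S-S|}{|1-\alpha|S}\le(1-\eta)^{-2\alpha}\Big(1+\frac{3\eta}{\kappa_\alpha b_\alpha}\Big)C_\alpha x.$$
The fluctuation (9) is $o(\theta x)=o(C_\alpha x)$. Letting $\eta\to0$ gives $\limsup\varepsilon^*/(C_\alpha x)\le1$. ∎

### 4.4 Upper bound in Theorem 2

Take $\eta=1/2$ and $a=0$. We may assume that $\theta\log(1+x)+W$ is below a small constant. In particular, $x>1$ forces $\alpha>3/2$. In that event, let $r$ be the integer nearest to $\alpha$, so that $\theta=2|\alpha-r|$ and $\theta\log x\le1$.

First suppose $\Lambda\le4d$.

**Case $x\le1$.** By Lemma 3, (2) and (6), the bias is at most $d|c_\alpha|K^{-\alpha}/(2\alpha)\lesssim|1-\alpha|\theta xS$. Combine this with (9).

**Case $1<x\le d^{1/18}$.** Define
$$P(y)=\sum_{k=0}^{r-1}\frac{(-4y)^k}{(2k)!\,(2\alpha-2k)},\qquad g(j)=j^{\underline\alpha}+c_\alpha K^{-\alpha}\sum_{k=0}^{r-1}\frac{(-4K)^kj^{\underline k}}{(2k)!\,(2\alpha-2k)}.$$
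Since $r-1\le\alpha-1/2$, Lemma 4 applies to this $g$. The bias for one symbol becomes $-c_\alpha K^{-\alpha}(\phi_\alpha-P)(K\lambda)$. Taylor's theorem for the cosine gives $|\phi_\alpha-P|\lesssim\Phi$, where
$$\Phi(y)=\int_1^\infty\frac{\min\{(\omega^2y)^r,(\omega^2y)^{r-1}\}}{\omega^{2\alpha+1}}d\omega=\frac{y^\alpha}2\int_y^\infty\frac{\min(t^r,t^{r-1})}{t^{\alpha+1}}dt.$$

On $[x^{-1/\alpha},1]$ we have $t^{r-\alpha}\asymp1$. Hence $\Phi(y)\lesssim y^\alpha\log(1+x)$ for $y\ge x^{-1/\alpha}$. Since $\Phi$ is increasing,
$$\Phi(y)\lesssim(y^\alpha+1/x)\log(1+x)\qquad\text{for all }y\ge0.$$
By (6), $d/x\lesssim K^\alpha S$. So the total bias is $\lesssim\theta S\log(1+x)$. By (F2), $xe^{-L/6}\lesssim1$, so the fluctuation (9) is $\lesssim W+\theta$.

**Case $x>d^{1/18}$.** Here $\theta\log d\lesssim\theta\log(1+x)\le1$, so $d^{1-1/r}\asymp d^{1-1/\alpha}$. For $\alpha>1$, the entropy $H_\alpha$ is nonincreasing in $\alpha$, while $(1-1/\alpha)H_\alpha=-\log\|p\|_\alpha$ is nondecreasing. Therefore $|H_\alpha-H_r|\lesssim\theta\log d$.

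For integer $r\ge2$ and $\varepsilon\le1$, $O_r(d^{1-1/r}\Lambda/\varepsilon^2)$ samples suffice to estimate $H_r$ within $\varepsilon$ with confidence $1-\delta$ [9, Theorem 3]. That estimator has error $O(W+\theta\log d)$ for $H_\alpha$.

**The range $\Lambda>4d$.** Let $k$ be the least odd integer that is at least $\Lambda/d$. Split the sample into $k$ batches of size $\lfloor n/k\rfloor$, which is $\gtrsim nd/\Lambda$ by (F1). Apply the bound just proved to each batch, with failure probability $e^{-4d}$.

The parameters of a batch satisfy $W_0\lesssim W$ and $x_0\lesssim(D\Lambda/(dn))^\alpha\le w^{2\alpha}\lesssim W$. So the median of the $k$ estimates has error $O(W)$, except with probability $2^ke^{-2dk}\le\delta$. ∎

## 5. Lower bounds

Suppose a test between two laws has both error probabilities at most $1.2\delta$. By Cauchy–Schwarz, their Hellinger affinity satisfies
$$\int\sqrt{dP_0\,dP_1}\le2\sqrt{1.2\delta(1-1.2\delta)}\le e^{-c_*\Lambda}\tag{10}$$
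for an absolute constant $c_*>0$. Affinity is multiplicative over products, and is at least $e^{-\mathrm{KL}/2}$ by Jensen's inequality.

### 5.1 Two points

**Lemma 5.** $\varepsilon^*\gtrsim\min(1,W)$.

*Proof.* Put $k=d-1$, and let $c>0$ be a small constant.

For $\alpha\le1/2$, compare $(1,0,\dots,0)$ with $(1-u,u/k,\dots,u/k)$, where $u=c\min(1,\Lambda/n)$. The affinity of $n$ samples is $(1-u)^{n/2}>e^{-c_*\Lambda}$. The second power sum is at least $1-u+k^{1-\alpha}u^\alpha\ge1+k^{1-\alpha}u^\alpha/2$. So the entropies differ by $\gtrsim\min(1,W)$.

For $\alpha>1/2$, let $p_t$ be proportional to $(h,1,\dots,1)$, where $h=e^tk^{1/\alpha}$ and $1\le t\le2$. Then
$$\frac{d}{dt}H_\alpha(p_t)=\frac{\alpha k(h^\alpha-h)}{(1-\alpha)(h^\alpha+k)(h+k)}.$$
Since $h^\alpha\asymp k$ and $\max(h,h^\alpha)\gtrsim h+k$, this derivative is negative, with magnitude
$$\gtrsim\frac{1-h^{-|1-\alpha|}}{|1-\alpha|}\gtrsim\ell.$$
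This exponential family has Fisher information $hk/(h+k)^2\lesssim d^{-|1-1/\alpha|}$. Take $t=1$ and $t=1+c\min(1,w)$. The $n$-sample KL divergence is $O(c^2\Lambda)$, and the entropy gap is $\gtrsim\min(1,W)$.

In both cases, (10) shows that $\varepsilon^*$ is at least half the gap. ∎

### 5.2 Measures without low frequencies

Call a signed measure $\mu$ on $[0,\infty)$ *admissible* if its total variation satisfies $\|\mu\|\le1$, all moments of $|\mu|$ are finite, and
$$\hat\mu(\omega):=\int\cos(2\omega\sqrt y)\,d\mu(y)=0\qquad\text{for }|\omega|\le1.$$

**Lemma 6.**

(a) If $\mu$ is admissible, then $\int y^jd\mu=0$ for all integers $j\ge0$. For noninteger $\alpha$, $\int y^\alpha d\mu=c_\alpha\int\phi_\alpha\,d\mu$.

(b) For every $\alpha>0$, $b_\alpha=\sup\{\int\phi_\alpha\,d\mu:\mu\text{ admissible}\}$.

(c) Let $\alpha\in(0,A]$, and let $r$ be a positive integer nearest to $\alpha$. Let $\tau\in(0,1]$ satisfy $\tau^{-|\alpha-r|}\le e$, with $\tau=1$ if $\alpha\le3/2$. Then there is an admissible $\mu$ with
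$$\int\phi_\alpha\,d\mu\gtrsim\frac{\tau^\alpha}\alpha\log\frac e\tau,\qquad\int y^qd|\mu|\lesssim\tau^q+\tau^r\quad(q>0).$$
The last constant also depends on an upper bound for $q$. In particular, $b_\alpha>0$.

*Proof.* (a) Differentiate $\hat\mu$ at 0 to get the integer moments. Then integrate (3) against $\mu$.

(b) Admissible measures annihilate every $\tilde a$, so the supremum is at most $b_\alpha$.

By the Hahn–Banach and Riesz theorems on $C_0[0,\infty)$, some $\mu$ with $\|\mu\|\le1$ annihilates every $\tilde a$ and has $\int\phi_\alpha d\mu=b_\alpha$. Its continuous transform $\hat\mu$ vanishes on $[-1,1]$. It remains to make the moments finite.

Let $\psi$ be the Fourier transform of a smooth even probability density supported in $[-1,1]$. Then $|\psi|\le1=\psi(0)$, and $\psi$ decays faster than any power. For $0<t<1$, the measure $\psi(2t\sqrt y)\,d\mu(y)$ has all moments finite. Its transform is an average of translates of $\hat\mu$ by at most $t$, so it vanishes for $|\omega|\le1-t$. Its image under $y\mapsto(1-t)^2y$ is therefore admissible. Let $t\to0$ and use dominated convergence.

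(c) Fix a smooth even $\zeta:\mathbb R\to[0,1]$ that equals 1 on $[-1,1]$ and vanishes outside $[-2,2]$. Consider
$$\chi(\omega)=(1-e^{-\tau\omega^2})^r-\zeta(\omega)(1-e^{-\tau\omega^2})^r.$$
The first term is the Fourier transform of $\sum_{j=0}^r(-1)^j\binom rj\mathcal N(0,2j\tau)$. The second is supported in $[-2,2]$, and it and each of its derivatives are $O(\tau^r)$. So it is the transform of a density bounded by $O_q(\tau^r(1+|v|)^{-q})$ for every $q$.

Push the resulting signed measure forward under $v\mapsto v^2/4$, and divide by a large constant. This gives an admissible $\mu$ with the stated moments and with $\hat\mu$ proportional to $\chi\ge0$. Finally,
$$\int\phi_\alpha d\mu\gtrsim\int_2^\infty\frac{(1-e^{-\tau\omega^2})^r}{\omega^{2\alpha+1}}d\omega\gtrsim\tau^\alpha\int_2^{2/\sqrt\tau}\frac{d\omega}\omega+\int_{2/\sqrt\tau}^\infty\frac{d\omega}{\omega^{2\alpha+1}}\gtrsim\frac{\tau^\alpha}\alpha\log\frac e\tau.\qquad∎$$

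### 5.3 From an admissible measure to a lower bound

Let $x_{\max}=1$ if $\alpha\le3/2$, and $x_{\max}=\min(d^{1/18},e^{1/\theta})$ otherwise.

**Proposition 7.** Fix $\eta,s\in(0,1)$. Suppose $x\le x_{\max}$, and put $\tau=\min(1,x^{-1/\alpha})$. Let $k=d-1$ if $\alpha<1$, and $k=\lfloor sd\rfloor$ if $\alpha>1$. Let $\mu$ be admissible, with a fixed bound on each moment of $|\mu|$, and with
$$\int y\,d|\mu|\lesssim\tau,\qquad\int y^\alpha d|\mu|\lesssim\tau^\alpha.$$
If $W$ is sufficiently small and $\nu$ is sufficiently large, then
$$\varepsilon^*\ge\frac k{F_*}\cdot\frac{|c_\alpha|}{|1-\alpha|}\int\phi_\alpha\,d\mu-O(W)\tag{11}$$
for a number $F_*\asymp d/x$. If moreover $x\to0$ and $\nu\to\infty$, then
$$F_*\sim(1+\eta)^{2\alpha}(nL)^\alpha(d-k)^{1-\alpha}.$$

*Proof.* **Step 1: the priors.** By (F2), $\tau^{-\alpha}\lesssim\nu^{1/6}$. Also $\tau^\alpha\le\tau$, because $\tau=1$ unless $\alpha>3/2$. Set
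$$K=(1+\eta)L+\log\tau^{-\alpha}\asymp L,\qquad M=\big\lceil e^{\eta L/(8A+20)}\big\rceil,\qquad\rho=\tau^\alpha(MK)^{-2A-2}.$$
Let $\pi_1$ and $\pi_0$ be $2\mu_+$ and $2\mu_-$, each with an extra atom of mass $1-\|\mu\|$ at zero. These are probability measures, and $\pi_1-\pi_0=2\mu$.

Under hypothesis $u\in\{0,1\}$, draw $y_1,\dots,y_k$ independently as follows.

- With probability $1-\rho$, draw from $\pi_u$, and replace the result by 0 if it exceeds $M$.
- With probability $\rho$, draw uniformly from $\{0,K,2K,\dots,MK\}$.

Set the remaining $d-k$ coordinates equal to $h=Q/(d-k)$, where $Q=(1+\eta)nK$. The unknown distribution is $p=y/\sum_iy_i$. We observe independent counts $X_i\sim\operatorname{Poi}(y_i/K)$.

**Step 2: the hypotheses are hard to distinguish.** Let $P_u$ be the law of $X_1$ under hypothesis $u$. Without the truncation at $M$, Lemma 2(b) would give
$$|P_1(j)-P_0(j)|\le2\int_{\sqrt K}^\infty|\Pi_j(\omega)|\,|\hat\mu(\omega/\sqrt K)|\,d\omega\lesssim e^{-K/2}.$$
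Truncation affects mass $O_q(M^{-q})$ for every $q$. Since $\log M\asymp K$, the same bound holds with truncation.

For $j\le M$, the common component gives
$$P_u(j)\ge\frac\rho{M+1}\cdot\frac{e^{-j}j^j}{j!}\gtrsim\rho M^{-3/2}.$$
The other component has Poisson mean at most $M/K\le M/e^2$, so $\sum_{j>M}|P_1(j)-P_0(j)|\le2e^{-M}$. Therefore
$$\sum_j\Big(\sqrt{P_1(j)}-\sqrt{P_0(j)}\Big)^2\lesssim M^{5/2}(MK)^{2A+2}e^{-(1+\eta)L}+e^{-M}\lesssim\nu^{-1-\eta/2}.$$
The two laws of the full count vector thus have affinity at least $\exp(-O(\Lambda\nu^{-\eta/2}))$. For large $\nu$, (10) shows that no test has both errors at most $1.2\delta$.

**Step 3: the entropy concentrates.** Put $f(y)=(y^\alpha-y)/(1-\alpha)$. Then $|f(y)|\lesssim1+y^{A+1}$, uniformly in $\alpha$. Let $U=\sum_{i\le k}y_i$ and $V=\sum_{i\le k}f(y_i)$. We have $H_\alpha(p)=\Psi(U,V)$, where
$$\Psi(U,V)=\frac{\log F-\alpha\log(Q+U)}{1-\alpha},\qquad F=F_0+U+(1-\alpha)V,\qquad F_0=Qh^{\alpha-1}\asymp\frac dx.$$

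Let $(U_u,V_u)$ be the mean of $(U,V)$ under hypothesis $u$, computed without truncation. By Lemma 6(a),
$$U_1=U_0,\qquad V_1-V_0=2k(1-\rho)\frac{c_\alpha}{1-\alpha}\int\phi_\alpha d\mu.\tag{12}$$

The summands of $U$ and $V$ have variance $O(1)$ and size $O((MK)^{A+1})\lesssim\sqrt\nu$. By the moment bounds, truncation changes the mean of each summand by $O(\nu^{-1/2})$. Bernstein's inequality therefore gives, with probability at least $1-\delta/10$,
$$|U-U_u|+|V-V_u|\lesssim\sqrt{\Lambda d}+\Lambda\sqrt\nu\asymp d\nu^{-1/2}.\tag{13}$$

The moment assumptions and the choice of $\rho$ give
$$0\le U_u\lesssim d\tau,\qquad0\le U_u+(1-\alpha)V_u\lesssim d\tau^\alpha,\qquad|V_u|\lesssim d\tau.$$
For the last bound, use the bound on $f$ if $\tau=1$, and use $|1-\alpha|>1/2$ otherwise. We also have $d\tau\le Q$, $d\tau^\alpha\le d/x$ and $\nu^{-1/2}\lesssim\tau^\alpha\nu^{-1/3}$. Hence, within distance $O(d\nu^{-1/2})$ of the segment joining the two means,
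$$F\asymp d/x,\qquad F=F_0+O(d),\qquad Q+U\asymp Q,\qquad|V|\lesssim Q.$$

Direct differentiation gives
$$\partial_V\Psi=\frac1F,\qquad\partial_U\Psi=\frac1F\Big[1+\frac\alpha{Q+U}\Big(Q\,\frac{1-h^{\alpha-1}}{1-\alpha}-V\Big)\Big].$$
So on the event (13),
$$|H_\alpha(p)-\Psi(U_u,V_u)|\lesssim\sigma x\nu^{-1/2},\qquad\sigma=1+\Big|\frac{1-h^{\alpha-1}}{1-\alpha}\Big|.$$

We check that $\sigma x\nu^{-1/2}\lesssim W$. By (1), $W\gtrsim x\nu^{-\alpha}$ for $\alpha\le1/2$, and
$$W\ge\ell\,d^{(1-1/\alpha)_+/2}\,x^{1/(2\alpha)}\nu^{-1/2}\qquad\text{for }\alpha\ge1/2.$$
There are four cases.

- If $\alpha\le3/4$, then $x\le1$, $h\ge1$ and $\sigma\lesssim1$.
- If $3/4<\alpha<1$, then $x\le1$ and $1\le h\lesssim(d/x)^{4/3}$. So $\sigma x\lesssim\ell x\log(e/x)\lesssim\ell x^{1/(2\alpha)}$.
- If $\alpha>1$ and $x\le1$, then $1\le h\asymp x^{-1/\alpha}$ and $\sigma\le1+h^{\alpha-1}\log h$. So $\sigma x\lesssim x^{1/\alpha}\log(e/x)\lesssim x^{1/(2\alpha)}$.
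- If $\alpha>3/2$ and $x>1$, then $h\lesssim1$, $\sigma\lesssim1$, and $x\le d^{1/6}\le d^{(1-1/\alpha)/2}$.

**Step 4: conclusion.** By (12) and the mean value theorem, half the distance between $\Psi(U_0,V_0)$ and $\Psi(U_1,V_1)$ is the absolute value of the main term in (11). Here $F_*=F/(1-\rho)$, with $F$ evaluated at some point of the segment. The stated properties of $F_*$ follow from Step 3.

Given $y$, the total count is Poisson with mean at least $(1+\eta)n$. It is less than $n$ with probability at most $e^{-\eta^2n/4}$, which is at most $\delta/10$ by (F1). Otherwise, ordering the observations at random and keeping the first $n$ gives $n$ i.i.d. samples from $p$.

If (11) failed with a sufficiently large constant in $O(W)$, we could estimate $H_\alpha(p)$ and choose the nearer of the two values $\Psi(U_u,V_u)$. This test would have both errors at most $\delta+\delta/10+\delta/10$, contradicting Step 2. ∎

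### 5.4 Lower bound in Theorem 3

Fix $\eta$ and $s$. By Lemma 6(b), choose a fixed admissible $\mu$ with $\int\phi_{\alpha_\infty}d\mu\ge(1-\eta)b_{\alpha_\infty}$. Eventually $\tau=1$ and Proposition 7 applies, with
$$\frac k{F_*}\sim\frac x{(1+\eta)^{2\alpha}}\cdot\begin{cases}1,&\alpha<1,\\ s(1-s)^{\alpha-1},&\alpha>1.\end{cases}$$
The term $O(W)$ is $o(C_\alpha x)$. Take the limit along the sequence, then let $\eta\to0$ and take the supremum over $s$. By (4), $\liminf\varepsilon^*/(C_\alpha x)\ge1$. ∎

### 5.5 Lower bound in Theorem 2

By Lemma 5, it suffices to prove $\varepsilon^*\gtrsim\min(1,\theta\log(1+x))$.

First suppose $x\le x_{\max}$, and let $c>0$ be a small constant. If $W\ge c\,\theta\log(1+x)$, Lemma 5 already gives the result.

Otherwise $W$ is small, since $\theta\log(1+x)\le2$, and $\nu$ is large by (F3). Apply Proposition 7 with $\eta=s=1/2$ and the measure from Lemma 6(c). The hypotheses hold because $x\le x_{\max}$ implies $\tau^{-|\alpha-r|}\le e$. By (2),
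$$\varepsilon^*+O(W)\gtrsim\theta\,x\tau^\alpha\log(e/\tau)\asymp\theta\log(1+x).$$
For small $c$, the term $O(W)$ is absorbed.

Now suppose $x>x_{\max}$. Increase $n$ to the first integer at which $x\le x_{\max}$. This cannot increase $\varepsilon^*$, and the new value of $x$ is at least $2^{-\alpha}x_{\max}$. Thus $\varepsilon^*\gtrsim\theta\log(1+x_{\max})$.

For $\alpha\le3/2$, this bound is $\gtrsim1$. For $\alpha>3/2$, it is $\gtrsim\min(1,\theta\log d)$, which suffices because the original $x$ is at most $d^\alpha$. ∎

## 6. Proof of Theorem 1

For the fixed order $\alpha$, $\theta$ is a positive constant, and
$$x=\varepsilon\,(N'/n)^\alpha,\qquad W=\varepsilon\,(N''/n)^\gamma.$$
The error $\varepsilon^*$ is nonincreasing in $n$. Rounding $n$ is harmless because $N''\gtrsim\varepsilon^{-2}$.

(a) Choose $C$ large, $c$ small, and then $\varepsilon_0$ small, all depending on $\alpha$. Theorem 2 gives $\varepsilon^*<\varepsilon$ at $n=C(N'+N'')$, and $\varepsilon^*>\varepsilon$ at $n=c(N'+N'')$.

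(b) Fix $t>0$ and take $n\sim t\,C_\alpha^{1/\alpha}N'$. Then $x\sim t^{-\alpha}\varepsilon/C_\alpha\to0$ and $W=o(x)$. Theorem 3 gives $\varepsilon^*\sim t^{-\alpha}\varepsilon$. So this sample size is eventually sufficient if $t>1$, and eventually insufficient if $t<1$. ∎
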